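\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\lmax}{\ell_{\max}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Large derivatives for maps with critical and singular points]
{Large derivatives and invariant measures\\ for interval maps with critical points\\ and singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider piecewise $C^3$ interval maps with non-flat critical points, discontinuities and cusps, which are expanding away from these points in the sense of Ara\'ujo, Luzzatto and Viana. We prove that if each critical point has the same order on both sides and the derivative along each critical orbit tends to infinity, then almost every point lies in the basin of one of finitely many absolutely continuous invariant probability measures. No rate of growth and no recurrence condition is needed. Up to a period, correlations decay faster than any polynomial. For $C^2$ maps we obtain the same conclusions from a weak summability condition.
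\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}
How much expansion along its critical orbits does an interval map need in order to have an absolutely continuous invariant probability measure (\emph{acip})? For smooth maps this is well understood. This paper is about maps which have, besides critical points, \emph{singularities} where the derivative is infinite. Such maps occur as models for return maps of the Lorenz equations \cite{LT,LV}.

\subsubsection{Large derivatives}
Let $D_n(c)=|Df^n(f(c))|$ for a critical point $c$. Nowicki and van Strien \cite{NS} obtained an acip for S-unimodal maps of critical order $\ell$ with $\sum D_n^{-1/\ell}<\infty$. It was later found that no rate is necessary. For non-flat $C^3$ maps with only repelling periodic points, the \emph{large derivatives} condition $D_n(c)\to\infty$ gives an acip \cite{BSS,BRSS}. For topologically exact maps it also gives superpolynomial decay of correlations \cite{RS}. Cui and Ding \cite{CD} extended the existence theorem to maps with discontinuities and negative Schwarzian derivative. These results depend on Koebe estimates which are not available near a singularity, since $x^\ell$ has positive and unbounded Schwarzian derivative when $\ell<1$.

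\subsubsection{Growth and recurrence}
With singularities, the known results restrict both the growth of $D_n$ and the distance $d(c_n)$ from $c_n=f^n(c)$ to the critical/singular set. Exponential growth with slow recurrence was treated in \cite{DHL}. Ara\'ujo, Luzzatto and Viana \cite{ALV} proved that the basins of finitely many acips have full measure provided that
\begin{equation}\tag{$\star$}
\sum_n\frac{n\log d(c_n)^{-1}}{d(c_n)\,D_{n-1}^{1/(2\ell-1)}}<\infty .
\end{equation}
They conjectured that no general theorem of this kind can be based on derivative growth alone. Luzzatto and Melbourne \cite{LM} proved limit theorems and mixing estimates under variants of $(\star)$. They asked whether the theorem of \cite{RS} extends to maps with singularities.

We show that large derivatives do suffice, both for existence and for superpolynomial mixing, under the expansion hypotheses of \cite{ALV,LM} and the usual $C^3$ non-flatness. In that setting the conjecture is false and the question has a positive answer. We also show that derivative growth no longer suffices if one of the two expansion hypotheses is removed.

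\subsection{Statement of results}
Let $\cG$ be the class of maps of $M=[0,1]$ described in Sections \ref{C1}, \ref{C2} and \ref{C3}. It contains the class studied in \cite{ALV}. Let $\lmax$ be the largest critical order, or $1$ if there are no critical points.

\begin{maintheorem}\label{thA}
Each $f\in\cG$ has finitely many ergodic acips, and the union of their basins has full Lebesgue measure. Each of these measures $\mu$ has the following properties.
\begin{enumerate}
\item Its density is in $L^s$ for all $1\le s<\lmax/(\lmax-1)$.
\item There is $q\ge1$ such that, for each of the finitely many ergodic components $\nu$ of $\mu$ under $f^q$ and for every $k$,
\[
\Big|\int\psi\cdot(\varphi\circ f^{qn})\,d\nu-\int\psi\,d\nu\int\varphi\,d\nu\Big|
\le C_k\,n^{-k}\,\|\psi\|\,\|\varphi\|_\infty .
\]
Here $\|\cdot\|$ is the bounded variation norm or any fixed H\"older norm. If $\mu$ is mixing one can take $q=1$.
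\end{enumerate}
\end{maintheorem}

The range of $s$ cannot be enlarged, as the map $4x(1-x)$ shows.

\subsubsection{Nondegenerate critical/singular set}\label{C1}
We write $A\lesssim B$ if $A\le CB$ for a uniform constant $C$, and $A\approx B$ if also $B\lesssim A$. We assume that $f$ is $C^2$, with $Df\ne0$, outside a finite nonempty set $\cC'$. Let $\cC$ be the set of one-sided points $c^\pm$, $c\in\cC'$, and let $N=\#\cC$. Each $c\in\cC$ has a one-sided limit $f(c)$ and an order $\ell=\ell(c)\in(0,\infty)\setminus\{1\}$ such that, on a one-sided neighbourhood of $c$,
\[
|f(x)-f(c)|\approx|x-c|^{\ell},\qquad |Df(x)|\approx|x-c|^{\ell-1},\qquad |D^2f(x)|\lesssim|x-c|^{\ell-2}.
\]
The point is \emph{critical} if $\ell>1$ and \emph{singular} if $\ell<1$. With $d(x)$ the distance from $x$ to $\cC'$, it follows that
\begin{equation}\label{nonlin}
|D^2f(x)/Df(x)|\lesssim 1/d(x).
\end{equation}
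We call $f$ \emph{balanced} if $\ell(c^+)=\ell(c^-)$ whenever $c$ is an interior point and one of $c^\pm$ is critical. Maps in $\cG$ need not be balanced.

\subsubsection{Expansion outside the critical neighbourhood}\label{C2}
We keep the two hypotheses of \cite{ALV}. Write $x_j=f^j(x)$. First, the derivative of the first entry to $\{d\le\delta\}$ is bounded below by some $\kappa\in(0,1]$ which does not depend on $\delta$. Equivalently,
\begin{equation}\label{kappa}
|Df^n(x)|\ge\kappa\qquad\text{if } d(x_j)>d(x_n)\text{ for }0\le j<n.
\end{equation}
Second, for each $\delta>0$ there are $C(\delta),\lambda(\delta)>0$ with
\begin{equation}\label{ue}
|Df^n(x)|\ge C(\delta)e^{\lambda(\delta)n}\qquad\text{if } d(x_j)>\delta\text{ for }0\le j<n.
\end{equation}

\subsubsection{Growth condition along the critical orbit}\label{C3}
Nothing is assumed about the orbits of singular points. For a critical point $c$ of order $\ell$ we assume that $c_n\notin\cC'$ for $n\ge1$, so that $D_n=D_n(c)$ is defined. We put
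\[
\rho_\ell(x)=\min\{|x-c'|:c'\in\cC,\ \ell(c')\ge\ell\},\qquad
\Gamma_n(c)=\rho_\ell(c_n)\,D_{n-1}^{1/(\ell-1)} .
\]
We require \emph{one} of the following two conditions, where $Sf$ is the Schwarzian derivative.
\begin{enumerate}
\item[(LD)] $f$ is $C^3$ outside $\cC'$, $Sf(x)\le C/d(x)^2$, and $\Gamma_n(c)\to\infty$ for every critical $c$.
\item[(S)] $\sum_n\Gamma_n(c)^{-1}<\infty$ for every critical $c$.
\end{enumerate}
The bound on $Sf$ holds whenever $|D^3f(x)|\lesssim|x-c|^{\ell-3}$ near each $c\in\cC$.

\begin{remark}\label{balanced}
For balanced maps these conditions involve no recurrence. Indeed, if $\rho_\ell(c_n)$ is small then $|Df(c_n)|\lesssim\rho_\ell(c_n)^{\ell-1}$, so that in all cases
$\min\{D_{n-1},D_n\}\lesssim\Gamma_n^{\ell-1}\le D_{n-1}$. Thus the growth conditions in (LD) and (S) are respectively equivalent to
\[
D_n(c)\to\infty\qquad\text{and}\qquad\sum_nD_n(c)^{-1/(\ell-1)}<\infty .
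\]
For any map, balanced or not, $(\star)$ implies (S), because $\rho_\ell\ge d$.
\end{remark}

The smooth theory of \cite{BRSS,RS} does not assume \eqref{kappa}. With singularities it cannot be omitted.

\begin{maintheorem}\label{thB}
There is a balanced map with no acip which satisfies the conditions of Section \ref{C1}, \eqref{ue}, \textup{(LD)} and \textup{(S)}. It has a single critical point $c$, and $D_n(c)\ge2^n$.
\end{maintheorem}

\section{The main technical theorem}

\subsection{Inducing}
Let $\cP$ be the transfer operator of $f$ with respect to Lebesgue measure. For $\beta\in(0,1)$ and $h\ge0$ let
\[
Z_\beta(h)=\inf\Big\{\sum_i a_i|W_i|^\beta:\ h=\sum_i a_i\one_{W_i}\text{ a.e.},\ a_i\ge0\Big\},
\]
where the $W_i$ are dyadic subintervals of $M$. This quantity is countably subadditive in $h$ and nonincreasing in $\beta$, and $\|h\|_{L^{1/\beta}}\le Z_\beta(h)$. Also $Z_\beta(\one_J)\lesssim|J|^\beta$ for every interval $J$, with a constant depending on $\beta$.

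\begin{theorem}\label{tech}
Let $f\in\cG$ and $\beta\in(0,1)$. There are $K\ge1$ and an inducing time $\tau:M\to\mathbb N$, defined almost everywhere, with the following properties.
\begin{enumerate}
\item (Growth of intervals) For every dyadic interval $W$,
\[
\sum_nZ_\beta\big(\cP^n\one_{W\cap\{\tau=n\}}\big)\le\tfrac14|W|^\beta+K|W| .
\]
\item (Summable inducing times) $\int\tau^k\,dx<\infty$ for every $k$.
\item (Summable densities) If $\beta'<1$ and $\beta<1-\lmax(1-\beta')$, then
\[
Z_\beta(h)<\infty\quad\text{implies}\quad Z_{\beta'}\Big(\sum_{j\ge0}\cP^j(\one_{\{\tau>j\}}h)\Big)<\infty .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
As in \cite{ALV}, the induced map consists of free iterates followed by binding periods in the sense of \cite{BC}. We replace summable variation by an estimate on $Z_\beta$, for which it is enough that a binding period gain a large \emph{constant} factor. The functional $Z_\beta$ is a version of the one in the growth lemmas of Chernov and Zhang \cite{CZ,CZZ}, and of the atomic norms used by Arbieto and Smania \cite{AS}. The main new step is the proof that this constant factor is gained, in Section \ref{s:returns}.
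\end{remark}

\subsection{Proof of Theorem \ref{thA}}
We use the following result of Pitman \cite{P}. \emph{If the return time to a state of an irreducible aperiodic countable Markov chain has finite moments of all orders, then the distribution of the chain started at that state converges to the stationary one, in total variation, faster than any power of $n$.}

Fix $1<s<\lmax/(\lmax-1)$, let $\beta'=1/s$, and take $\beta$ as in Theorem \ref{tech}(3). Let $m_W$ be normalized Lebesgue measure on a dyadic interval $W$, and let $V(W)=|W|^{\beta-1}$. By Theorem \ref{tech}(1) there are numbers $\pi_n(W,W')\ge0$ such that the stochastic matrix $\pi=\sum_n\pi_n$ satisfies
\begin{equation}\label{drift}
f^n_*(m_W|_{\{\tau=n\}})=\sum_{W'}\pi_n(W,W')\,m_{W'},\qquad \pi V\le\tfrac12V+K .
\end{equation}
By Theorem \ref{tech}(2) and H\"older's inequality, $\int\tau^k\,dm_W\le C_kV(W)$.

\subsubsection{A Markov chain}
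Consider the process which, on arriving at $W$, chooses $(n,W')$ with probability $\pi_n(W,W')$ and jumps to $W'$ after $n$ units of time. The current interval and the time since the last jump form a countable Markov chain, with transition matrix $Q$. To a state $a=(W,j)$ we attach the normalization $m_a$ of $f^j_*(m_W|_{\{\tau>j\}})$. Then \eqref{drift} gives
\begin{equation}\label{inter}
f_*m_a=\sum_bQ(a,b)\,m_b .
\end{equation}

Let $W=W_0,W_1,\dots$ be the successive intervals and $\tau_i$ the time spent at $W_i$. Let $\sigma\ge1$ be the first index with $W_\sigma$ in the finite set $\mathcal A=\{V\le4K\}$. Outside $\mathcal A$ we have $\pi V\le\frac34V$, so
\[
\mathbb E[\tau_i^k;\,\sigma>i]\le C_k\,\mathbb E[V(W_i);\,\sigma>i]\le C_k'(3/4)^iV(W).
\]
By Minkowski's inequality, the time needed to reach $\mathcal A$ has $k$-th moment $O(V(W))$. The successive visits to $\mathcal A$ form a finite Markov chain. The number of visits before a recurrent state is reached has an exponential tail, as does the number between two returns to that state. Using Minkowski's inequality again, we see that $Q$ has finitely many recurrent classes and that recurrent states in $\mathcal A\times\{0\}$ have return times with all moments. Moreover, the time needed to reach one of them from $(W,0)$ has $k$-th moment $O(V(W))$.

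Let $q$ be a common multiple of the periods of the recurrent classes. Apply Pitman's theorem on the cyclic subclasses, and distinguish whether or not one of these states has been reached by time $n/2$. For every $k$ we get
\[
\|\delta_{(W,0)}Q^{n+q}-\delta_{(W,0)}Q^n\|\le C_kV(W)\,n^{-k}.
\]
By \eqref{inter} and the density of step functions, $\Pi\phi=\lim_n\cP^{qn}\phi$ exists for all $\phi\in L^1$. If $\phi_\eps$ is obtained by averaging $\phi$ over the dyadic intervals of length $\eps$, then for every $k$
\begin{equation}\label{rate}
\|\cP^{qn}\phi-\Pi\phi\|_1\le2\|\phi-\phi_\eps\|_1+C_k\,\eps^{-1}n^{-k}\|\phi\|_1 .
\end{equation}

\subsubsection{Measures and densities}
The stationary distribution $\varpi$ of a recurrent class gives an acip $\sum_a\varpi(a)m_a$. The Ces\`aro averages of $f_*^nm_W$ converge in norm to a convex combination of these finitely many measures. By density, the same is true with $m_W$ replaced by any absolutely continuous probability. Hence the acips form the convex hull of these measures, and the ergodic acips are its extreme points. The complement of their basins is invariant and carries no acip, so it has Lebesgue measure zero.

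Since $\varpi(W,j)=\varpi(W,0)\,m_W(\tau>j)$, the density of an ergodic acip $\mu$ has the form
\[
h=\sum_j\cP^j(\one_{\{\tau>j\}}\hat h),\qquad \hat h=\sum_W\varpi(W,0)\,\one_W/|W| .
\]
The measure $\varpi(\cdot,0)$ is $\pi$-invariant, and $\pi^nV\le2^{-n}V+2K$. Applying this to truncations of $V$ gives $Z_\beta(\hat h)\le\sum_W\varpi(W,0)V(W)\le2K$. By Theorem \ref{tech}(3), $\|h\|_s\le Z_{\beta'}(h)<\infty$.

\subsubsection{Correlations}
Let $\|\psi\|\le1$, and let $\alpha$ be the H\"older exponent, with $\alpha=1$ for bounded variation. For every interval $W$,
\[
\|\psi\one_W-(\psi\one_W)_\eps\|_1\lesssim\min\{|W|,\eps^\alpha\}\le|W|^{\beta'}\eps^{\alpha(1-\beta')} .
\]
Thus $\|\psi h-(\psi h)_\eps\|_1\lesssim Z_{\beta'}(h)\,\eps^{\alpha(1-\beta')}$. Taking $\eps\approx n^{-k/2}$ in \eqref{rate}, we see that $\cP^{qn}(\psi h)$ converges in $L^1$ faster than any power of $n$, uniformly in $\psi$.

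An ergodic component $\nu$ is the normalized restriction of $\mu$ to an $f^q$-invariant set $X$. Integrating against $\varphi\one_X$ shows that $\int\psi\cdot(\varphi\circ f^{qn})\,d\nu$ converges at the stated rate, and the ergodic theorem identifies the limit. If $\mu$ is mixing then $\nu=\mu$, and we may take $q=1$ because $\|\cP^n(\psi h)-h\int\psi\,d\mu\|_1$ is nonincreasing. This reduces Theorem \ref{thA} to Theorem \ref{tech}.

\subsection{Returns}
For an orbit segment $x_0,\dots,x_n$ avoiding $\cC'$ we call $d_j=d(x_j)$ the \emph{level} of $j$. If $d_j$ is small, $\ell(x_j)$ denotes the order of the one-sided point next to $x_j$. A time $k\ge1$ is a \emph{record} if $d_k<d_j$ for $1\le j<k$. The level $d_0$ plays no part in this definition. By \eqref{kappa},
\begin{equation}\label{record}
|Df^j(x)|\le\kappa^{-1}|Df^k(x)|\qquad\text{if $k$ is a record and }1\le j\le k .
\end{equation}
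For $H\ge2$, the segment is an \emph{$H$-return} if $n$ is a record and $d_0/H\le d_n\le Hd_0$. It is an \emph{$H$-weak return} if in addition
\[
\ell(x_n)\ge\ell(x_0)\qquad\text{and}\qquad|Df^n(x)|\le H .
\]
We consider the following property of a point $c\in\cC$.
\begin{enumerate}
\item[(P)] For each $H\ge2$ there is $a(H)\in(0,1]$ such that every $H$-return starting close enough to $c$ has $|Df^n(x)|\ge a(H)$ and is not $H$-weak.
\end{enumerate}

\begin{proposition}\label{propP}
If $f\in\cG$, then \textup{(P)} holds at every point of $\cC$.
\end{proposition}

At a singular point this is immediate, since $|Df^n(x)|\ge\kappa|Df(x)|$ by \eqref{record}. Critical points are treated in Section \ref{s:returns}.

\section{Distortion and expansion}

The first estimate is standard; compare \cite{T,S}.

\begin{lemma}\label{dist}
There is $\theta_0>0$ with the following property. If $t\sum_{j<n}|Df^j(x)|/d_j\le\theta_0$, then $f^n$ is a diffeomorphism on $J=[x-t,x+t]\cap M$. For $y\in J$ we have $d(y_j)\ge d_j/2$ for $j<n$, and for $j\le n$
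\[
\frac12\le\frac{Df^j(y)}{Df^j(x)}\le2,\qquad\Big|\frac{D^2f^j(y)}{Df^j(y)}\Big|\le\frac1{2t}.
\]
\end{lemma}

\begin{proof}
Suppose that the first bound holds for all $i<j$. Then $|y_i-x_i|\le2\theta_0d_i\le d_i/2$ for $i<j$. By \eqref{nonlin},
\[
|D^2f^j(y)/Df^j(y)|\lesssim\sum_{i<j}|Df^i(y)|/d(y_i)\le4\theta_0/t .
\]
For small $\theta_0$ this gives the second bound for $j$, and integration gives the first.
\end{proof}

Next we prove a Koebe principle for orbits which end with a definite drop in level. As in the smooth theory \cite{MS}, the Schwarzian derivative is summed over disjoint intervals. Condition \eqref{kappa} compensates for its unboundedness.

If an endpoint of $M$ is not in $\cC'$, we extend $f$ smoothly to a short collar beyond it. An orbit can be in the collars only during an initial stretch. If this stretch has three or more points, it shadows an eventually periodic orbit in $\partial M$, which is repelling by \eqref{ue}. So the derivative along the stretch is bounded below, and \eqref{kappa} remains true after decreasing $\kappa$.

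\begin{lemma}\label{koebe}
Assume \textup{(LD)}. There are $\theta,C_0>0$ with the following property. Let $n\ge1$, $\gamma>0$, and $d_j\ge d_n+\gamma$ for $0\le j<n$. Then for $0\le j\le n$ the inverse branch $g_j$ of $f^{n-j}$ with $g_j(x_n)=x_j$ is defined for $|y-x_n|\le\theta\gamma$, where it satisfies
\[
|g_j(y)-x_j|\le\frac\gamma4,\qquad\frac12\le\frac{Dg_j(y)}{Dg_j(x_n)}\le2 .
\]
Moreover
\begin{equation}\label{packing}
\sum_{j=0}^n|Df^j(x)|\le\frac{C_0}{\gamma}\,|Df^n(x)| .
\end{equation}
\end{lemma}

\begin{proof}
Let $T$ be the open interval of radius $\theta'\gamma$ about $x_n$, where $\theta'/\kappa$ is smaller than $1/4$ and than the collars. As long as all the $g_j(y)$ are defined and within $\gamma/4$ of $x_j$, we have
\begin{equation}\label{sep}
d(g_j(y))\ge d_n+\tfrac34\gamma\quad(j<n),\qquad d(y)\le d_n+\tfrac14\gamma ,
\end{equation}
and therefore $|Dg_j(y)|\le1/\kappa$ by \eqref{kappa}. By continuation from $x_n$, all of this holds throughout $T$. The intervals $g_j(T)$ are pairwise disjoint. Indeed, if $g_i(T)$ met $g_j(T)$ with $i<j$, then $g_{n-j+i}(T)$ would meet $T$, contrary to \eqref{sep}.

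The chain rule for the Schwarzian derivative gives
\[
-Sg_j=\sum_{i=j}^{n-1}Sf(g_i)\,(Dg_i)^2\le2\Phi,\qquad\text{where}\quad
\Phi=\frac{C}{2\kappa}\sum_{i<n}\frac{|Dg_i|}{d(g_i)^2}.
\]
By disjointness, $\omega:=\int_T\Phi\lesssim\int_{\{d\ge3\gamma/4\}}d^{-2}\lesssim1/\gamma$. The function $\xi=-D^2g_j/(2Dg_j)$ satisfies $\xi'+\xi^2=-Sg_j/2\le\Phi$.

Suppose that $\xi(y)<-2\omega$, and put $\chi(z)=\xi(z)-\int_y^z\Phi$ for $z\ge y$. Then $\chi'\le-\xi^2$, so $\chi<-2\omega$ and $\xi\le\chi+\omega\le\chi/2$. Hence $\chi'\le-\chi^2/4$, which forces $z-y\le4/|\xi(y)|$ for all $z\in T$. The case $\xi(y)>2\omega$ is symmetric. Thus $|\xi|\lesssim1/\gamma$ on the middle half of $T$, and the distortion bound follows for small $\theta$. Finally, the disjoint intervals $g_j(T)$ have length at least $\theta\gamma|Df^j(x)|/|Df^n(x)|$, which gives \eqref{packing}.
\end{proof}

The last lemma of this section converts expansion into contraction of $Z_\beta$.

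\begin{lemma}\label{branch}
If $f^n$ is a diffeomorphism on an interval $J$ and $|D^2f^n/Df^n|\lesssim1/|J|$ there, then
\[
Z_\beta(\cP^n\one_J)\lesssim\big(\inf_J|Df^n|\big)^{\beta-1}|J|^\beta .
\]
\end{lemma}

\begin{proof}
On $J'=f^n(J)$ the function $h=\cP^n\one_J$ satisfies $h\approx|J|/|J'|$ and $|Dh|\lesssim|J|/|J'|^2$. Divide $J'$ into $2^m$ equal parts and let $h_m$ be equal to $\inf h$ on each part, with $h_{-1}=0$. Then $h=\sum_m(h_m-h_{m-1})$ and $0\le h_m-h_{m-1}\lesssim2^{-m}|J|/|J'|$. Therefore
\[
Z_\beta(h)\lesssim\frac{|J|}{|J'|}\sum_{m\ge0}(2^{-m}|J'|)^\beta\lesssim|J|\,|J'|^{\beta-1}.
\]
It remains to note that $|J'|\ge|J|\inf_J|Df^n|$.
\end{proof}

\section{Binding}

\subsection{Distortion outside a small neighbourhood}
We bound the sum in Lemma \ref{dist} by an induction over scales, in the spirit of \cite{S}. We set $\rho_\infty=\infty$.

\begin{lemma}\label{scales}
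Let $\ell$ be a critical order or $\infty$, and suppose that \textup{(P)} holds at all points of order less than $\ell$. For each $\sigma\in(0,1]$ there are $A,A'>0$ with the following property. If $\delta>0$ and $d_j>\delta$ for $0\le j\le n$, then the numbers $u_j=|Df^j(x)|$ and $u_*=\max_{j\le n}u_j$ satisfy
\[
\sum_{j=0}^n\Big(\frac{u_j}{d_j}\Big)^\sigma\le A\Big(\frac{u_*}\delta\Big)^\sigma+A'\sum_{j=0}^n\Big(\frac{u_j}{\rho_\ell(x_j)}\Big)^\sigma .
\]
\end{lemma}

\begin{proof}
Let $K_0=N/(1-2^{-\sigma})$ and fix $\Lambda$ with $\Lambda^\sigma\ge2(1+K_0\kappa^{-\sigma})$. For $\delta$ bounded away from $0$ the inequality follows from \eqref{ue}, with some $A\ge2K_0$. So it is enough to pass from $\Lambda\delta$ to $\delta$ when $\delta$ is below a threshold independent of $A$ and $A'$.

Call $k$ a \emph{visit} if $d_k\le\Lambda\delta$, and a \emph{high} visit if also $\ell(x_k)\ge\ell$. Cut the sequence of visits into runs after each high visit. A step between consecutive visits of a run is a $\Lambda$-return to which (P) applies. It multiplies $u$ by at least $a=a(\Lambda)$. If the order does not decrease, it multiplies $u$ by at least $2a^{-N}$, by (P) with a larger $H$. The order cannot decrease $N$ times in a row, so $u$ at least doubles over any $N$ steps of a run. Likewise it at least doubles over fewer steps if the last one ends at a high visit.

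It follows that the sum of $u^\sigma$ over a run is at most $K_0$ times its largest term. If the run ends at a high visit $k$, that term is $u_k^\sigma$, and $\rho_\ell(x_k)\le\Lambda\delta$. Only the last run can end otherwise. Hence
\[
U:=\sum_{\text{visits}}u_k^\sigma\le K_0u_*^\sigma+K_0(\Lambda\delta)^\sigma\sum_{\text{visits}}\Big(\frac{u_k}{\rho_\ell(x_k)}\Big)^\sigma .
\]
Apply the inequality for $\Lambda\delta$ to each maximal stretch without visits. On a stretch followed by a visit $k$ we have $u_j\le u_k/\kappa$. So the sum to be estimated is at most
\[
\delta^{-\sigma}U+A(\Lambda\delta)^{-\sigma}\big(u_*^\sigma+\kappa^{-\sigma}U\big)+A'\sum_{\text{non-visits}}\Big(\frac{u_j}{\rho_\ell(x_j)}\Big)^\sigma .
\]
After inserting the bound for $U$, the coefficient of $(u_*/\delta)^\sigma$ is at most $K_0+A/2\le A$. The coefficient of the sum over visits is $K_0\Lambda^\sigma+AK_0\kappa^{-\sigma}$, which we take as $A'$.
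\end{proof}

\subsection{Expansion during binding periods}
For $c\in\cC$ let $I(c,r)$ be the set of $x$ on the side of $c$ with $r/2<|x-c|\le r$. Let $L\ge1$, and let $B\ge2$ be a constant fixed in the next lemma. For a critical point $c$ of order $\ell$ we define the \emph{binding period} of $I(c,r)$ by
\[
p=\min\{j\ge1:\ D_{j-1}r^{\ell-1}\ge L\ \text{ or }\ d(c_j)\le BLr\}.
\]
The binding is \emph{long} if $D_{p-1}r^{\ell-1}\ge L$, and \emph{short} otherwise. Both (LD) and (S) give $\Gamma_n\to\infty$, and hence $D_n\to\infty$. So $p$ is finite, and $p\to\infty$ as $r\to0$.

\begin{lemma}\label{binding}
Let $c$ be critical of order $\ell$. Suppose that either
\begin{enumerate}
\item[(i)] \textup{(P)} holds at every point of $\cC$, or
\item[(ii)] \textup{(S)} holds, and \textup{(P)} holds at every point of order less than $\ell$.
\end{enumerate}
Then $B$ can be chosen so that for each $L$ there is $e(L)\in(0,1]$ with the following properties, for all $r$ small in terms of $L$ and all $x\in I(c,r)$. Implicit constants do not depend on $L$.
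\begin{enumerate}
\item[(a)] For $0\le j\le p$, the map $f^j$ is a diffeomorphism on $I(c,r)$ with $|D^2f^j/Df^j|\lesssim1/r$ and $|Df^j|\gtrsim r^{\lmax-1}$. Also $d_j>Lr$ for $1\le j<p$.
\item[(b)] If the binding is long, then $|Df^p(x)|\gtrsim L$.
\item[(c)] If it is short, then $|Df^p(x)|\ge e(L)$ and $d_p\lesssim Lr$. Also $\ell(x_p)<\ell$, unless $x_p\in\cC'$.
\item[(d)] In case \textup{(i)}, $p\le C_\eps r^{-\eps}$ for every $\eps>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r'$ be any small number such that
\begin{equation}\label{rprime}
(r')^\ell D_{j-1}\le Lr\qquad\text{for }1\le j<p .
\end{equation}
By the definition of $p$, one such number is $r'=r$. Apply Lemma \ref{scales} to $c_1,\dots,c_{p-1}$ with $\sigma=1$ and $\delta=BLr$. We obtain
\[
(r')^\ell\sum_{j=1}^{p-1}\frac{D_{j-1}}{d(c_j)}\le\frac AB+A'\sum_{j=1}^{p-1}\frac{Lr}{\rho_\ell(c_j)} .
\]
In case (i) we use that lemma with $\infty$ in place of $\ell$, and the last sum is absent. In case (ii) its $j$-th term is at most $L^{\ell/(\ell-1)}/\Gamma_j$, because $r^{\ell-1}<L/D_{j-1}$. So the sum tends to $0$ with $r$, by dominated convergence.

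For a large $B$ independent of $L$, Lemma \ref{dist} therefore applies at $c_1$, with $n=p-1$ and $t\approx(r')^\ell$. For $y$ on the side of $c$ with $d(y)\le r'$ it gives
\begin{equation}\label{bound}
|Df^j(y)|\approx d(y)^{\ell-1}D_{j-1}\quad(1\le j\le p),\qquad|y_p-c_p|\lesssim(r')^\ell D_{p-1},
\end{equation}
and $d(y_j)\ge d(c_j)/2>Lr$ for $1\le j<p$. Take $r'=r$. Since $\inf_nD_n>0$ and $|D^2f^j/Df^j|\lesssim1/r+r^{\ell-1}/t$ on $I(c,r)$, we get (a) and (b).

Suppose that the binding is short. By \eqref{bound} there is a constant $B'$ such that $|y_p-c_p|$ and $d(y_p)$ are at most $B'Lr$ whenever \eqref{rprime} holds for $j=p$ as well. This applies to $y=x$. If $\ell(x_p)\ge\ell$, then $\rho_\ell(c_p)\le2B'Lr$ and $\Gamma_p\le2B'L^{\ell/(\ell-1)}$. That is impossible for small $r$, since $p\to\infty$.

To finish (c) we bound $D_{p-1}r^{\ell-1}$ from below in terms of $L$. Take $r'=2B'Lr$. If $(r')^\ell D_{p-1}>\kappa Lr$ we are done. Otherwise \eqref{rprime} holds for all $j\le p$, because $D_{j-1}\le D_{p-1}/\kappa$ by \eqref{kappa}. The point $y$ with $d(y)=r'$ then has $d(y_p)\le r'/2$. At the first time $k\le p$ with $d(y_k)\le r'/2$, \eqref{kappa} and \eqref{bound} give
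\[
\kappa\le|Df^k(y)|\lesssim(r')^{\ell-1}D_{p-1}/\kappa ,
\]
which is again a bound of the required kind.

In case (i), Lemma \ref{scales} gives $\sum_{j=1}^{p-1}(D_{j-1}/d(c_j))^\sigma\le A\,r^{-\ell\sigma}$ for any $\sigma\in(0,1]$. The terms are bounded below, and (d) follows.
\end{proof}

For a singular point we put $p=1$ and call the binding long. Statements (a), (b) and (d) are then clear for small $r$.

\section{Expansion of returns}\label{s:returns}

In this section we prove Proposition \ref{propP}.

\subsection{The summable case}
Assume (S). We argue by induction on the order, so let $c$ be critical of order $\ell$ and assume (P) at all lower orders. Consider an $H$-return starting near $c$. Apply Lemma \ref{binding}(ii) with $r=d_0$ and with $L\ge H$ so large that long bindings have $|Df^p|>H/\kappa$.

By part (a) we have $n\ge p$, so $|Df^n(x)|\ge\kappa|Df^p(x)|$. This exceeds $H$ if the binding is long, and is at least $\kappa e(L)$ if it is short. Suppose that it is short and that $\ell(x_n)\ge\ell$. Then $n>p$ by part (c), and $x_p,\dots,x_n$ is a return from a point of lower order with $1\le d_p/d_n\lesssim LH$. By induction its derivative exceeds $H/e(L)$ once $d_0$ is small. Hence $|Df^n(x)|>H$, and (P) holds at $c$.

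\subsection{Gaps between records}
For the rest of this section we assume (LD). We now have no distortion bound with which to start the binding argument. Instead we show that a weak return must contain many shorter weak returns, and that this cannot go on indefinitely.

Put $b_j=d_0|Df^j(x)|$. A time $k$ is \emph{low} if $\ell(x_k)<\ell(x_0)$.

\begin{lemma}\label{gap}
There is $C_1\ge1$ such that, for each $H\ge1$, the following holds when $d_0$ is small and $\ell=\ell(x_0)>1$. Let $k$ be a record with $d_k\le Hd_0$, and let
\[
\gamma_k=\min\{Hd_0,d_1,\dots,d_{k-1}\}-d_k .
\]
Then $\gamma_k\le C_1H^\ell b_k$. If $k$ is not low, then $\gamma_k\le C_1b_k$.
\end{lemma}

\begin{proof}
Let $c$ be the critical point next to $x_0$. We may assume $\gamma_k>0$. Since $c_1\notin\cC'$, we have $k\ge2$. Apply Lemma \ref{koebe} to $x_1,\dots,x_k$. As $|Df^{k-1}(x_1)|\approx b_kd_0^{-\ell}$, the image $J$ of the inverse branch through $x_1$ contains a neighbourhood of $x_1$ of radius $\gtrsim d_0^\ell\gamma_k/b_k$.

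Suppose that $\gamma_k>C_1H^\ell b_k$ with $C_1$ large. Then $J$ contains $f(y)$, where $y$ is on the side of $c$ and $d(y)=Hd_0$. Since $|y_j-x_j|\le\gamma_k/4$ for $1\le j\le k$, we have $d(y_k)<d(y_j)$ for all $0\le j<k$. So
\[
\kappa\le|Df^k(y)|\lesssim H^{\ell-1}b_k/d_0\le1/C_1,
\]
which is false for large $C_1$.

Suppose that $\gamma_k>C_1b_k$ and that $k$ is not low. Then $c_1\in J$. Hence $\rho_\ell(c_k)\le Hd_0$ and $D_{k-1}\lesssim b_kd_0^{-\ell}\le Hd_0^{1-\ell}$. Thus $\Gamma_k(c)$, and with it $k$, is bounded in terms of $H$. For small $d_0$ this contradicts $0<d(c_k)\le Hd_0$.
\end{proof}

\subsection{Loops}
A \emph{loop} is a $2$-weak return with $d_n<d_0$. We identify subsegments of an orbit segment with intervals of times $[k,k']$. A \emph{family} is a collection of subsegments which overlap at most in endpoints. Its \emph{mass} is $\sum b_k/d_k$, summed over their initial times.

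The number $b_k/d_k$ is the derivative of $f^k$ in the metric $|dx|/d(x)$, so masses multiply. That is, suppose that each member of a family of mass $A$ contains a family of mass at least $A'$, computed from the member's own initial point. Then the union of these families has mass at least $AA'$.

\begin{lemma}\label{extract}
Let $\cK$ be a set of records with levels in $(\lambda,2\lambda]$, where $\lambda$ is small. There is a family of loops with endpoints in $\cK$ whose initial times satisfy
\[
\sum b_k\ge\frac1{2N}\sum_{k\in\cK}b_k-\max_{k\in\cK}b_k .
\]
\end{lemma}

\begin{proof}
The records $k_1<\dots<k_m$ in $\cK$ with some one value of $\ell(x_k)$ have $\Sigma:=\sum_ib_{k_i}\ge N^{-1}\sum_{\cK}b_k$. The segment $[k_i,k_{i+1}]$ is a loop unless $b_{k_i}<b_{k_{i+1}}/2$. These exceptions contribute at most $\Sigma/2$ to $\Sigma$, and $k_m$ contributes at most $\max_{\cK}b_k$.
\end{proof}

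\begin{lemma}\label{branching}
For all $H\ge2$ and $A\ge1$ there is $\Lambda\ge2$ with the following property. Every $H$-weak return with $d_0$ small enough has a time interval $J\subset[1,n)$ on which $d_j>Hd_0$, and which contains a family of loops of mass at least $A$ with initial levels at most $\Lambda d_0$.
\end{lemma}

\begin{proof}
We use induction on $\ell=\ell(x_0)$, for all $H$ and $A$ at once. For $\ell<1$ there are no such returns. Let $\ell>1$, and measure $d_j$, $b_j$ and $\gamma_j$ in units of $d_0$. By \eqref{record}, $b_j\le H/\kappa$.

Fix an integer $m\ge8NC_1A$. Let $H_1\ge H$ be large in terms of $H$, and let $H_2=2^mH_1$. Divide $(H_1,H_2]$ into $m$ \emph{shells} $(\lambda,2\lambda]$. Let $t\le n$ be the first positive time with $d_t\le H_1$. We consider only records $k\le t$ with $d_k\le H_2$, and define $\gamma_k$ as in Lemma \ref{gap} with $H_2$ in place of $H$. The intervals $[d_k,d_k+\gamma_k]$ tile $[d_t,H_2]$. Put
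\[
\eps=1/(C_1H_2^\ell),\qquad\eps'=\eps/(8Nm).
\]

\emph{Case 1: the low records have $\sum b_k\le\eps$.} By Lemma \ref{gap} their tiles have total length at most $1$. A shell $(\lambda,2\lambda]$ is covered by the tiles of the records in it and of the first record below it. So
\[
\lambda\le1+C_1H/\kappa+C_1\sum_{\text{shell}}b_k .
\]
If $H_1$ is large, Lemma \ref{extract} gives loops in this shell with $\sum b_k\ge\lambda/(4NC_1)$, and so with mass at least $1/(8NC_1)$. Loops from different shells do not overlap, so the total mass is at least $A$. We take $J=[1,t)$.

\emph{Case 2: the low records have $\sum b_k>\eps$, and each has $b_k\le\eps'$.} After discarding $t$, the low records in some shell have $\sum b_k\ge\eps/(2m)$. Lemma \ref{extract} gives loops between them with $\sum b_k\ge\eps'$, and so with mass at least $\eps'/H_2$. Each is a $2$-weak return from a point of lower order. Apply the induction hypothesis to each of them, with $AH_2/\eps'$ in place of $A$. Again we take $J=[1,t)$.

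\emph{Case 3: some low record has $b_k>\eps'$.} Then $k<n$, since $n$ is not low, and $1/H\le d_n<d_k\le H_2$. So $[k,n]$ is an $H'$-weak return from a point of lower order, where $H'=\max\{HH_2,H/\eps'\}$. Also $b_k/d_k\ge\eps'/H_2$. Apply the induction hypothesis to $[k,n]$, with $H'$ and $AH_2/\eps'$. On the resulting interval $J$ we have $d_j>H'd_k\ge H$.

In each case the initial levels of the loops are bounded in terms of $H$ and $A$.
\end{proof}

\begin{lemma}\label{noloops}
There are no loops with $d_0$ sufficiently small.
\end{lemma}

\begin{proof}
Define the \emph{weight} of a time interval $J$ as $\sum_{j\in J}b_j$, and the weight of a loop $x_0,\dots,x_n$ as that of $[1,n]$. Suppose that $J$ contains a family of loops of mass $A$, each of weight at least $w$ when computed from its own initial point. Then $J$ has weight at least $Aw$, by the chain rule.

\emph{Step 1: loops at small levels have large weight.} Let $\Lambda$ be given by Lemma \ref{branching} for $H=A=2$, and let $R$ be such that this lemma applies when $d_0\le R$. We claim that every loop with $d_0\le R$ has weight at least $w_*=\kappa R/\Lambda$. If $d_0>R/\Lambda$, then already $b_n\ge\kappa d_0\ge w_*$ by \eqref{kappa}. Otherwise the loop contains a family of shorter loops of mass at least $2$, with initial levels at most $R$. The claim follows by induction on the length.

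Now let $m\ge1$. By induction on $m$ and Lemma \ref{branching}, every loop with $d_0\le\Lambda^{-m}R$ has an interval $J\subset[1,n)$ of weight at least $2^mw_*$ on which $d_j>2d_0$.

\emph{Step 2: large weight forces infinite weight.} Fix $w_0$ so large that
\begin{equation}\label{w0}
\frac1{2N}\Big(\frac{w_0}{2C_0}-\frac4\kappa\Big)-\frac4\kappa\ge4 .
\end{equation}
Let $\delta$ be small and put $\lambda_i=(1+2^{-i})\delta$. We prove the following statement for all $i\ge0$:
\begin{quote}
every loop with $\delta\le d_0\le\lambda_i$ has an interval $J\subset[1,n)$ of weight at least $2^iw_0$ on which $d_j>\lambda_i$.
\end{quote}
For $i=0$ and all small $\delta$ this follows from Step 1.

Assume it for $i$, and take a loop with $\delta\le d_0\le\lambda_{i+1}$. By \eqref{record}, $b_j\le4\delta/\kappa$ for all $j$. Let $s$ be the first time in the interval $J$ given by the statement for $i$. Let $t\le n$ be the first time after $s$ with $d_t\le\lambda_{i+1}$. Consider the records $k$ of the segment $x_{s-1},\dots,x_t$ which have $d_k\le\lambda_i$. They all come after $J$, and their gaps $\gamma_k=\min_{s\le j<k}d_j-d_k$ add up to at least $\lambda_i-\lambda_{i+1}=2^{-i-1}\delta$. Applying \eqref{packing} to $x_s,\dots,x_k$ gives
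\[
2^iw_0\le\sum_{j=s}^kb_j\le C_0\,b_k/\gamma_k .
\]
So these records have $\sum b_k\ge w_0\delta/(2C_0)$.

Apart from $t$, they have levels in $(\lambda_{i+1},\lambda_i]\subset(\delta,2\delta]$. By Lemma \ref{extract} and \eqref{w0}, the interval $[s,t)$ contains a family of loops between them with $\sum b_k\ge4\delta$. Its mass is at least $2$. The statement for $i$ applies to each of these loops. Hence $[s,t)$ has weight at least $2^{i+1}w_0$, and $d_j>\lambda_{i+1}$ on it. This is the statement for $i+1$.

A loop with $d_0=\delta$ would therefore have weight at least $2^iw_0$ for every $i$, which is absurd.
\end{proof}

\subsection{End of the proof of Proposition \ref{propP}}
By Lemmas \ref{branching} and \ref{noloops}, there are no $H$-weak returns with $d_0$ small. It remains to bound from below the derivative of an $H$-return which starts near a critical point. Let $\cK$ be the set of its records with levels in $(Hd_0,2Hd_0]$. Since there are no loops, Lemma \ref{extract} and \eqref{record} give $\sum_{\cK}b_k\le2Nb_n/\kappa$. Apply Lemma \ref{gap}, with $2H$, to the records in $\cK$ and to the first record of level at most $Hd_0$. Their gaps add up to at least $Hd_0$, so
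\[
Hd_0\le C_1(2H)^\ell(2N+1)\,b_n/\kappa .
\]
This bounds $|Df^n(x)|=b_n/d_0$ from below in terms of $H$. \qed

\section{Inducing}

Fix $\beta\in(0,1)$ and a large constant $E$. By Proposition \ref{propP}, Lemma \ref{binding}(i) applies at every critical point.

\subsection{Definition of the induced map}
For each order $\ell$ we choose a constant $L_\ell$, beginning with the largest order. We put $e(L_\ell)=1$ for singular orders. We take $L_\ell$ so large that long bindings at points of order $\ell$, defined with $L=L_\ell$, satisfy
\[
|Df^p|\ge E\prod_{\ell'>\ell}e(L_{\ell'})^{-1}.
\]
Let $r_*$ be a power of $2$ so small that Lemma \ref{binding} holds for all these constants when $r\le r_*$. The intervals $I(c,r)$, with $r\le r_*$ a power of $2$, partition $\{0<d\le r_*\}$. On each of them let $F=f^p$.

A short binding lowers the order and increases the level by at most a bounded factor. Hence, if $\delta$ is a small enough power of $2$, we can apply $F$ repeatedly to almost every point of $\Delta=\{d\le\delta\}$ until a long binding has been completed. This takes at most $N$ steps. The resulting map $G$ satisfies $|DG|\ge E$.

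Choose $n_0\ge1$ with $C(\delta)e^{\lambda(\delta)n_0}\ge E$. Let $l(x)$ be the minimum of $n_0$ and the first time $j\ge0$ with $x_j\in\Delta$. We define the induced map $\hat f=f^\tau$ by
\[
\hat f(x)=\begin{cases}f^{n_0}(x)&\text{if }l(x)=n_0,\\ G(f^{l(x)}(x))&\text{if }l(x)<n_0.\end{cases}
\]

\subsection{Growth of intervals}
Let $g$ be a partially defined map with countably many branches $f^{n(Y)}|_Y$. Let $[g]$ be the least constant such that
\[
\sum_YZ_\beta\big(\cP^{n(Y)}\one_{W\cap Y}\big)\le[g]\,|W|^\beta\qquad\text{for all dyadic }W.
\]
Subadditivity of $Z_\beta$ gives $[g'\circ g]\le[g'][g]$.

An interval $W$ meets at most two partition intervals $I=I(c,r)$ longer than itself, and the lengths of the others decrease geometrically. Thus $\sum_I|W\cap I|^\beta\lesssim|W|^\beta$. By Lemmas \ref{branch} and \ref{binding}(a), every union $X$ of partition intervals satisfies
\begin{equation}\label{normF}
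[F|_X]\lesssim\big(\inf_X|DF|\big)^{\beta-1}.
\end{equation}
Sort the branches of $G$ by the decreasing sequence of orders which they visit. This exhibits $G$ as a union of at most $2^N$ compositions of at most $N$ maps $F|_X$. In each composition the product of the infima is at least $E$. So $[G]\lesssim E^{\beta-1}$, with a constant depending only on $f$ and $\beta$.

Up to a finite set, $M$ is a finite union of intervals on which $l$ is constant and $f^l$ is a diffeomorphism with $D^2f^l/Df^l$ bounded. Let $\eta$ be a power of $2$ which is smaller than their lengths and satisfies $|D^2f^l/Df^l|\le1/\eta$. On each of these intervals, either $l=n_0$ and $|Df^l|\ge E$, or $l<n_0$ and $|Df^l|\ge\kappa$. A dyadic $W$ with $|W|\le\eta$ meets at most two of them. Lemma \ref{branch} now gives
\[
\sum_nZ_\beta\big(\cP^n\one_{W\cap\{\tau=n\}}\big)\lesssim(\kappa E)^{\beta-1}|W|^\beta ,
\]
again with a constant depending only on $f$ and $\beta$. We fix $E$ so that this sum is at most $\frac14|W|^\beta$. A longer dyadic interval is a union of $|W|/\eta$ dyadic intervals of length $\eta$. This proves Theorem \ref{tech}(1) with $K=\eta^{\beta-1}$.

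\section{Summability}

Suppose that $Z_\beta(h)<\infty$. Restrict $h\,dx$ to the points which undergo at least $i$ bindings under $\hat f$, and push it forward to the beginning of the $i$-th binding. Call the resulting density $h_i$, for $1\le i\le N$. By Lemma \ref{branch} and \eqref{normF}, $Z_\beta(h_i)<\infty$.

\subsection{Summable inducing times}
By Lemma \ref{binding}(d), the binding period $p$, viewed as a function on $\{d\le r_*\}$, lies in every $L^k$ with $k<\infty$. Take $h=1$. Then $h_i\in L^{1/\beta}$, so $\int p^kh_i\,dx<\infty$ for all $k$. Since $\tau$ is at most $n_0$ plus the sum of at most $N$ binding periods, Theorem \ref{tech}(2) follows.

\subsection{Summable densities}
Let $\zeta=1-\lmax(1-\beta')-\beta$. By assumption $\zeta>0$, and in particular $\beta'>\beta$. The function $\sum_j\cP^j(\one_{\{\tau>j\}}h)$ has two parts. The free iterates contribute finitely many terms. Each has finite $Z_\beta$ by Lemma \ref{branch}, and hence finite $Z_{\beta'}$. The bindings contribute
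\[
\sum_{i=1}^N\sum_I\sum_{0\le j<p(I)}\cP^j(\one_Ih_i).
\]
For a dyadic $W$ and $I=I(c,r)$, Lemmas \ref{branch} and \ref{binding} give
\[
\sum_{0\le j<p(I)}Z_{\beta'}(\cP^j\one_{W\cap I})\lesssim p(I)\,r^{-(\lmax-1)(1-\beta')}\,r^{\beta'-\beta}|W|^\beta\lesssim r^{\zeta/2}|W|^\beta .
\]
This is summable over $I$. So the second part has $Z_{\beta'}\lesssim\sum_iZ_\beta(h_i)<\infty$. Theorems \ref{tech} and \ref{thA} are now proved.

\section{A map without an acip}

We now prove Theorem \ref{thB}. The critical orbit will pass extremely close to one side of a singularity, while nearby orbits pass on the other side and are sent back to the critical point. The limiting argument is of the kind used in \cite{J,HK}.

\subsection{The family}
Let $\cC'=\{0,\frac13,\frac23\}$. For $v\in[\frac13,\frac23]$ and a large $\ell$ define $f=f_v$ by
\[
f(x)=\begin{cases}
1-(1-v)\sqrt{1-(3x)^\ell}&\text{on }I_0=(0,\frac13),\\
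\frac12\big(1+\sqrt{3x-1}-\sqrt{2-3x}\big)&\text{on }I_1=(\frac13,\frac23),\\
\frac12\big(3x-2+\sqrt{3x-2}\big)&\text{on }I_2=(\frac23,1].
\end{cases}
\]
All branches are increasing. The point $0$ is critical of order $\ell$, with critical value $v$, and the other one-sided points have order $\frac12$. We have $|Sf|\lesssim d^{-2}$. On $I_1\cup I_2$ the map does not depend on $v$ or $\ell$, and $Df\ge2$.

Let $\Omega_0$ be the set of $v\in(\frac13,\frac23]$ whose orbit reaches $\frac23$ without entering $I_0$, and let $\Omega$ be its closure. No point of $\Omega$ has an iterate in $I_0$. Preimages of $\frac23$ in $I_2$ accumulate at $1$, so each point of $\Omega_0$ is a limit of others from the left. Thus $\Omega$ is perfect. From now on $v\in\Omega$.

\subsection{Expansion}
Suppose that $x_0\ge\eps$, that $x_1,\dots,x_{n-1}\notin I_0$, and that $x_n<\frac23$. We claim that
\begin{equation}\label{exsum}
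\sum_{j<n}Df^j(x)/d_j\le C\,Df^n(x)/x_n ,
\end{equation}
where $C$ is absolute if $x_0\notin I_0$, and depends on $\eps$ and $\ell$ otherwise. There are three kinds of terms.
\begin{itemize}
\item If $x_{j+1}<\frac13$, then $j=n-1$ and $d_jDf(x_j)\approx x_n$. The term is $\approx Df^n(x)/x_n$.
\item If $x_j<\frac23$ and $x_{j+1}>\frac9{10}$, then $d_jDf(x_j)\approx1-x_{j+1}$. Let $j'\le n$ be the next time with $x_{j'}<\frac23$. Concavity of $f$ on $I_2$ gives $Df^{j'-j-1}(x_{j+1})\ge(1-x_{j'})/(1-x_{j+1})$. So the term is $\lesssim Df^{j'}(x)$, and $j\mapsto j'$ is injective.
\item In all other cases $d_j\gtrsim1$.
\end{itemize}
Since $\sum_{j\le n}Df^j(x)\lesssim Df^n(x)$, the claim follows.

Let $x\in I_0$ first return to $I_0$ at time $n$. By \eqref{exsum} and Lemma \ref{dist} there is an absolute constant $\theta\in(0,\frac14)$ such that $f^{n-1}$ maps $[x_1-t,x_1]$ into $I_0$, where $t=\theta x_n/Df^{n-1}(x_1)$. This interval cannot contain $v$, so $x_1-v>t$. Convexity of $u\mapsto1-\sqrt{1-u}$ gives $xDf(x)\ge\ell(x_1-v)$. We fix $\ell\ge2/\theta$ and obtain
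\[
x\,Df^n(x)/x_n\ge2 .
\]
For $x\ge\eps$ the left side is also at least a constant times $2^n$. It is therefore at least $e^{\lambda n}$ for some $\lambda=\lambda(\eps)>0$. Multiplying over successive returns, we see that $f$ is uniformly expanding along orbit segments which avoid $(0,\eps)$. In particular \eqref{ue} holds. For such a segment with $\eps\le x_n<\frac23$, applying \eqref{exsum} between visits to $I_0$ gives
\begin{equation}\label{exsum2}
\sum_{j<n}Df^j(x)/d_j\le C_\eps\sum_{j\le n}Df^j(x)\le C'_\eps\,Df^n(x).
\end{equation}

\subsection{Choice of the parameter}
Let $v\in\Omega_0$, with $f^m(v)=\frac23$. Then $f^{m+2}(x)\approx x^{\ell/2}$ near $0$. So for some $\eps>0$ every orbit which enters $(0,\eps)$ accumulates only on the finite set $\{0,v,\dots,f^m(v)\}$.

Almost every orbit enters $(0,\eps)$. Suppose not, and let $x\ne1$ be a density point in the set $X$ of points whose orbits avoid $(0,\eps)\cup\cC'$. We have $x_n<\frac23$ infinitely often. At these times, by \eqref{exsum2} and Lemma \ref{dist}, shrinking neighbourhoods of $x$ are mapped with bounded distortion onto intervals of definite length. Hence $X$ has full measure in some open interval $Y$. No point of $Y$ reaches $\frac13$ or $\frac23$, because the points just to its right would enter $(0,\eps)$. So every $f^n$ is a diffeomorphism on $Y$. This is impossible, since $Df^n\to\infty$ uniformly on $X$.

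Let $U_k$ be the set of $v\in\Omega$ for which there are $n$ and an open set $O_k$ with
\[
|O_k|<1/k\qquad\text{and}\qquad|f_v^{-n}(O_k)|>1-1/k .
\]
It is open in $\Omega$ by Fatou's lemma, and we have just shown that it contains $\Omega_0$. By Baire's theorem there is $v\in\bigcap_kU_k$ outside the countable set of parameters whose orbit meets $\cC'$. Its orbit stays in $I_1\cup I_2$. So $D_n(0)\ge2^n$, and (LD) and (S) hold. If $\mu$ were an acip of $f_v$, then absolute continuity would give both $\mu(O_k)\to0$ and $\mu(O_k)=\mu(f_v^{-n}(O_k))\to1$. This proves Theorem \ref{thB}.

\subsection{Final remarks}
Two cases of the large derivatives problem for the class of Sections \ref{C1} and \ref{C2} are not settled here. First, we do not know whether $D_n\to\infty$ suffices for maps which are only $C^2$. The Schwarzian bound enters only through Lemma \ref{koebe}, but without it we need (S). Second, for maps which are not balanced, $\Gamma_n$ still contains a weak recurrence condition. It restricts close approaches of $c_n$ to the low-order side of a point whose other side has order at least $\ell(c)$. We use it to ensure that a short binding lowers the order on whichever side the orbit lands.

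\end{document}
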